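\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theoreme}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{quest}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Var{\mathrm{Var}}
\def\Sym{\mathrm{Sym}}
\def\St{\mathrm{St}}
\def\L{\mathbb{L}}
\def\W{\mathbb{W}}

\title[Witt vectors and Kontsevich's theorem]{Witt vectors and a potential form of Kontsevich's theorem for motivic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use Kapranov's zeta function to prove that $K$-equivalent varieties cannot be distinguished, after a sufficiently divisible Adams operation, by any motivic measure with values in a Noetherian ring. Whether their classes agree in the uncompleted Grothendieck ring is not decided here.
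\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{}
In this article $k$ is a field of characteristic zero, $K_0(\Var_k)$ is the Grothendieck ring of $k$-varieties, $\L$ is the class of $\mathbb A^1_k$, and $\mathscr M_k:=K_0(\Var_k)[\L^{-1}]$. A {\it motivic measure} is a homomorphism $\mu\colon K_0(\Var_k)\to A$ to a commutative ring. Two connected smooth projective $k$-varieties $X$ and $Y$ are {\it $K$-equivalent} if there are birational morphisms $V\to X$ and $V\to Y$, with $V$ smooth and projective, such that $K_{V/X}=K_{V/Y}$. Birational Calabi-Yau varieties are the basic example.

Kontsevich introduced motivic integration to show that such varieties have the same class in the dimensional completion of $\mathscr M_k$ (cf. \cite{DL}, \cite{Loo}). This extends Batyrev's theorem on Betti numbers \cite{Ba}, and it applies to every measure which is continuous for the dimension filtration. Recent developments include the invariance of integral cohomology in the work of Satriano and Sundbo \cite{SS}, and a lift of the integral to a completed $K$-theory spectrum by Zhang \cite{Zh}. The following problem is open.

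\begin{quest}\label{Q}
Does one have $\mu([X])=\mu([Y])$ for all $K$-equivalent $X$ and $Y$ and every motivic measure $\mu$? Equivalently, is $[X]=[Y]$ in $K_0(\Var_k)$?
\end{quest}

\subsection{}
It is well known that weak factorization can replace the completion by a localization (cf. \cite{Al}). Let us call a polynomial {\it admissible} if it is a finite product of polynomials
$$\pi_a(T):=1+T+\cdots+T^{a-1},\qquad a\geq 1.$$
Then $[X]-[Y]$ is annihilated by $P(\L)$ for an admissible $P$ (cf. Proposition \ref{annihilator}). This gives no direct information when $\mu(P(\L))$ is a zero divisor. For instance, if $\mu(\L)=1$, as for the categorical measure of \cite{BLL}, it only says that $\mu([X]-[Y])$ is a torsion element. Torsion cannot be ignored: building on work of Ganz, Becerra and Lupercio \cite{BL} have found elements of every finite additive order in $K_0(\Var_k)$.

Our observation is that the relation lifts to the ring $\W(A)$ of big Witt vectors, where it has stronger consequences than in $A$. We write $\langle\lambda\rangle$ for the Teichm\"uller element of $\lambda$ and $F_m$ for the Frobenius operators (cf. Section \ref{Witt}).

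\begin{theoreme}[Theorem \ref{cancel}]\label{Thm1}
Let $A$ be a Noetherian ring, $\lambda$ an element of $A$, and $P$ an admissible polynomial. Then there is an integer $m\geq 1$ such that $F_m$ vanishes on the annihilator of $P(\langle\lambda\rangle)$ in $\W(A)$.
\end{theoreme}

The proof rests on two known arguments. The first is the one by which G. Segal showed that torsion elements of a $\lambda$-ring are nilpotent (cf. \cite{Kn}). The second shows that the Frobenius of a $\delta$-ring kills its $p$-torsion (cf. \cite{Jo}, \cite[Section 2]{BS}).

\subsection{}
For a quasi-projective variety $X$ and a motivic measure $\mu$, we define elements $\mu_m(X)$ of $A$ from Kapranov's zeta function \cite{Ka}:
\begin{align}\label{zeta}
Z_\mu(X,t):=\sum_{n\geq 0}\mu([\Sym^nX])\,t^n,\qquad t\,\frac{Z_\mu'(X,t)}{Z_\mu(X,t)}=\sum_{m\geq 1}\mu_m(X)\,t^m.
\end{align}
Thus $\mu_1(X)=\mu([X])$, and $\mu_m(X)$ is the measure of the $m$th Adams operation applied to $[X]$. It is the analogue of the number of points over the extension of degree $m$ of a finite field. For the Hodge-Deligne polynomial $E(X;u,v)$ it equals $E(X;u^m,v^m)$. The main result of the article is the following.

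\begin{theoreme}[Theorem \ref{main}]\label{Thm2}
Let $X$ and $Y$ be $K$-equivalent. There is an integer $N\geq 1$, depending only on $X$ and $Y$, such that the following statements hold for every motivic measure $\mu\colon K_0(\Var_k)\to A$.
\begin{itemize}
\item[(a)] If $A$ is Noetherian, then $\mu_m(X)=\mu_m(Y)$ for all sufficiently divisible $m$.
\item[(b)] If $\mu(\L)^r=1$ for some $r\geq 1$, then $\mu_m(X)=\mu_m(Y)$ whenever $rN$ divides $m$. If moreover $A$ is reduced, it suffices that $r$ divides $m$.
\item[(c)] If $A$ is a domain, of any characteristic, and $\mu(\L)$ is either $1$ or not a root of unity, then $Z_\mu(X,t)=Z_\mu(Y,t)$. In particular, $\mu([X])=\mu([Y])$.
\end{itemize}
\end{theoreme}

No continuity is assumed on $\mu$, and the element $\mu(P(\L))$ may well be zero. In (c), the equality $\mu([X])=\mu([Y])$ goes beyond the localization argument when $A$ has positive characteristic and $\mu(\L)=1$.

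\begin{coro}[Corollary \ref{consequences}]
The difference $[X]-[Y]$ is nilpotent modulo $\L^a(\L-1)^b$ for all $a,b\geq 0$. It is annihilated by every motivic measure with values in $\mathbb F_2$, and by every motivic measure which commutes with injective Adams operations on a Noetherian ring.
\end{coro}

\subsection{}
These results fall short of a complete answer to Question \ref{Q}. For measures with values in a field, exactly one case is left, namely that where $\mu(\L)$ is a root of unity different from $1$. There we only obtain the equalities in (b). Remark \ref{limit} shows that this case cannot be settled by formal properties of the zeta function alone.

\section{Some results on Witt vectors}\label{Witt}

\subsection{The ring of big Witt vectors}
We recall some standard facts (cf. \cite{Ha}). For a commutative ring $A$, the ring $\W(A)$ has underlying set $1+tA[[t]]$. Its addition is the multiplication of power series, so its zero element is the series $1$. For $\lambda$ in $A$ we put $\langle\lambda\rangle:=(1-\lambda t)^{-1}$. The product of $\langle\lambda\rangle$ and $f(t)$ in $\W(A)$ is the series $f(\lambda t)$. Hence, for $P=\sum_jc_jT^j$ in $\mathbb Z[T]$, the element $P(\langle\lambda\rangle)\cdot f$ of $\W(A)$ is the series
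\begin{align}\label{action}
\prod_jf(\lambda^jt)^{c_j}.
\end{align}

The ghost components $w_m\colon \W(A)\to A$ are the ring homomorphisms defined by $tf'/f=\sum_{m\geq1}w_m(f)t^m$. The Frobenius operators $F_m$ are ring endomorphisms of $\W(A)$, functorial in $A$, which satisfy
\begin{align}\label{frob}
F_mF_n=F_{mn},\qquad w_nF_m=w_{mn},\qquad F_m\langle\lambda\rangle=\langle\lambda^m\rangle.
\end{align}
For every prime $p$ and every $x$ in $\W(A)$, the element $F_p(x)-x^p$ lies in $p\W(A)$, the power being taken in the ring $\W(A)$.

\begin{lemma}\label{reduced}
If $A$ is reduced, then $\W(A)$ has no additive torsion.
\end{lemma}

\begin{proof}
A reduced ring embeds in a product of fields, so we may assume that $A$ is a field. A torsion element of $\W(A)$ is a root of unity in $A[[t]]$ with constant term $1$. Since $A$ is algebraically closed in $A(\!(t)\!)$, such a series is constant, hence equal to $1$.
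\end{proof}

\begin{lemma}\label{torsion}
Let $A$ be any commutative ring and $N\geq1$. If $x$ is in $\W(A)$ and $Nx=0$, then $F_N(x)=0$.
\end{lemma}

\begin{proof}
Assume first that $N=p$ is prime. Let $B:=\mathbb Z[b_1,b_2,\dots]$ and let $u:=1+\sum_ib_it^i$ be the universal Witt vector. By Lemma \ref{reduced}, there is a unique element $\delta(u)$ of $\W(B)$ with $p\,\delta(u)=F_p(u)-u^p$. By specializing the $b_i$ we obtain maps $\delta\colon\W(A)\to\W(A)$, functorial in $A$, such that $p\,\delta(x)=F_p(x)-x^p$. We claim that
\begin{align}\label{delta}
\delta(0)=0\qquad\text{and}\qquad \delta(px)=F_p(x)-p^{p-1}x^p.
\end{align}
By functoriality it suffices to verify the first identity in $\W(\mathbb Z)$ and the second one for $x=u$ in $\W(B)$. These rings are torsion free, and both identities are clear after multiplication by $p$. If now $px=0$, then (\ref{delta}) gives $F_p(x)=p^{p-1}x^p=0$.

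In general we argue by induction on $N$, the case $N=1$ being trivial. Write $N=pM$ with $p$ prime. The prime case applied to $Mx$ gives $MF_p(x)=F_p(Mx)=0$. By the induction hypothesis, $F_N(x)=F_M(F_p(x))=0$.
\end{proof}

\subsection{Annihilators of admissible polynomials}

\begin{lemma}\label{leading}
Let $P$ be in $\mathbb Z[T]$ and $\lambda$ in $A$. If $P(\lambda^i)$ is not a zero divisor in $A$ for any $i\geq1$, then $P(\langle\lambda\rangle)$ is not a zero divisor in $\W(A)$.
\end{lemma}

\begin{proof}
A nonzero element of $\W(A)$ is a series $f\equiv1+at^i \bmod t^{i+1}$ with $i\geq1$ and $a\neq0$. By (\ref{action}), the series $P(\langle\lambda\rangle)\cdot f$ is congruent to $1+P(\lambda^i)at^i$ modulo $t^{i+1}$, and $P(\lambda^i)a\neq0$.
\end{proof}

\begin{theorem}\label{cancel}
Let $P$ be an admissible polynomial and $N:=P(1)$. Let $\lambda$ be in $A$, and let $x$ be an element of $\W(A)$ with $P(\langle\lambda\rangle)\cdot x=0$.
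\begin{itemize}
\item[(a)] If $A$ is Noetherian, then $F_m(x)=0$ for some $m\geq1$ depending only on $A$, $\lambda$ and $N$.
\item[(b)] If $\lambda^r=1$, then $F_{rN}(x)=0$. If moreover $A$ is reduced, then $F_r(x)=0$.
\item[(c)] If $A$ is a domain and $\lambda$ is either $1$ or not a root of unity, then $x=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{frob}), we have for every $e\geq1$ the identity
\begin{align}\label{twist}
P(\langle\lambda^e\rangle)\cdot F_e(x)=0.
\end{align}
If $\lambda^r=1$, then (\ref{twist}) with $e=r$ reads $NF_r(x)=0$. So (b) follows from Lemmas \ref{torsion} and \ref{reduced}.

Since $\pi_a(T)$ divides $T^a-1$, every root of $P$ in a field is a root of unity. If $A$ is a domain and $\lambda$ is not a root of unity, then no $P(\lambda^i)$ vanishes, and $x=0$ by Lemma \ref{leading}. If $\lambda=1$, then $x=0$ by (b) with $r=1$. This proves (c).

We now prove (a). Let $0=\bigcap_j\mathfrak q_j$ be a primary decomposition in $A$, and let $\mathfrak p_j$ be the radical of $\mathfrak q_j$. Then $A$ embeds in the finite product of the Artinian local rings $A_j:=A_{\mathfrak p_j}/\mathfrak q_jA_{\mathfrak p_j}$, and $\W(A)$ embeds in $\prod_j\W(A_j)$. If an integer $m_j$ works for $A_j$, then so does every multiple of it, and the product of the $m_j$ works for $A$. We may thus assume that $A$ is Artinian and local, with maximal ideal $\mathfrak m$. Let $\bar\lambda$ be the image of $\lambda$ in $A/\mathfrak m$. There are three cases.

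If $\bar\lambda$ is not a root of unity, then every $P(\lambda^i)$ is a unit, and $x=0$ by Lemma \ref{leading}.

If $\bar\lambda^e=1$ and $A/\mathfrak m$ has characteristic zero, then every $P(\lambda^{ei})$ is congruent to $N$ modulo $\mathfrak m$, hence is a unit. By (\ref{twist}) and Lemma \ref{leading}, we get $F_e(x)=0$.

If $\bar\lambda^e=1$ and $A/\mathfrak m$ has characteristic $p>0$, then the $p$th power map sends $1+\mathfrak m^i$ into $1+\mathfrak m^{i+1}$ for every $i\geq1$. As $\mathfrak m$ is nilpotent, we have $\lambda^{ep^j}=1$ for $j$ large, and (b) applies.
\end{proof}

\section{Stringy classes and weak factorization}\label{stringy}

The results of this section are known (cf. \cite{Al}). We give the proofs because we need them in $K_0(\Var_k)$, with neither $\L$ nor $\L-1$ inverted.

\subsection{Stringy classes}
Let $\mathscr R$ be the localization of $K_0(\Var_k)$ at the elements $\pi_a(\L)$, $a\geq1$. Let $V$ be a smooth variety and $D=\sum_{i\in S}(\nu_i-1)E_i$, where $\sum_{i\in S}E_i$ is a simple normal crossing divisor and the $\nu_i$ are positive integers. For $I\subseteq S$ we put $E_I^\circ:=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i$, and we define
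$$\St(V,D):=\sum_{I\subseteq S}[E_I^\circ]\prod_{i\in I}\pi_{\nu_i}(\L)^{-1}\in\mathscr R.$$
Since $\pi_1=1$, components with $\nu_i=1$ may be added or omitted without changing this element. In particular, $\St(V,0)=[V]$.

\begin{lemma}\label{blowup}
Let $h\colon V'\to V$ be the blowup of a smooth center $C$ which has normal crossings with $\sum_iE_i$. Then $\St(V',h^*D+K_{V'/V})=\St(V,D)$.
\end{lemma}

\begin{proof}
We may assume that $C$ is connected, of codimension $c\geq2$. The two sums have the same part over $V\setminus C$. We cut $C$ into finitely many locally closed pieces $B$ with the following properties. Each $B$ is contained in a single $E_I^\circ$. In a neighborhood of $B$, the center is defined by $c$ local coordinates $x_1,\dots,x_c$, which include an equation of every $E_i$ containing $C$. Let $a_j$ be $\nu_i$ if $x_j$ is the equation of $E_i$, and $1$ otherwise. The exceptional divisor has coefficient $a-1$ in $h^*D+K_{V'/V}$, where $a:=a_1+\cdots+a_c$.

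We have $h^{-1}(B)\cong B\times\mathbb P^{c-1}$. The strict transform of $\{x_j=0\}$ meets it along the $j$th coordinate hyperplane. If $i$ is in $I$ and $E_i$ does not contain $C$, the strict transform of $E_i$ contains $h^{-1}(B)$, and contributes the same factor to both sums. Decomposing $\mathbb P^{c-1}$ into torus orbits, we are reduced to the identity
\begin{align}\label{orbit}
\sum_{J\subsetneq\{1,\dots,c\}}(T-1)^{c-1-|J|}\prod_{j\in J}\frac1{\pi_{a_j}(T)}=\frac{\pi_a(T)}{\prod_{j=1}^c\pi_{a_j}(T)}
\end{align}
in the localization of $\mathbb Z[T]$ at the admissible polynomials. This ring is a domain, so we may multiply (\ref{orbit}) by $T-1$. The left hand side then becomes
$$\prod_{j=1}^c\Big(T-1+\frac1{\pi_{a_j}(T)}\Big)-\prod_{j=1}^c\frac1{\pi_{a_j}(T)}=\frac{T^a-1}{\prod_{j=1}^c\pi_{a_j}(T)},$$
and so does the right hand side.
\end{proof}

\subsection{An annihilator of the difference}
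We use weak factorization in the following form. It is valid over every field of characteristic zero.

\begin{theorem}[Abramovich-Karu-Matsuki-W\l odarczyk \cite{AKMW}, Theorems 0.1.1 and 0.3.1]\label{WF}
Let $X'$ and $Y'$ be smooth projective compactifications of a connected variety $U$, with simple normal crossing boundaries. Then there is a sequence $X'=V_0,V_1,\dots,V_l=Y'$ of such compactifications in which, for each $i$, one of $V_{i-1}$ and $V_i$ is the blowup of the other along a smooth center which lies in the boundary and has normal crossings with it. Moreover, there is an index $i_0$ such that $V_i\dashrightarrow X'$ is a morphism for $i\leq i_0$ and $V_i\dashrightarrow Y'$ is a morphism for $i\geq i_0$.
\end{theorem}

\begin{proposition}\label{annihilator}
If $X$ and $Y$ are $K$-equivalent, there is an admissible polynomial $P$ such that the identity $P(\L)([X]-[Y])=0$ holds in $K_0(\Var_k)$.
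\end{proposition}

\begin{proof}
Let $U$ be a dense open subset on which $X\dashrightarrow Y$ is an isomorphism. By Hironaka's theorem, there is a morphism $X'\to X$ which is an isomorphism over $U$, such that $X'\setminus U$ is a simple normal crossing divisor. It can be chosen to be a composition of blowups along smooth centers having normal crossings with the previous exceptional divisors. By Lemma \ref{blowup}, we have $\St(X',K_{X'/X})=[X]$. We choose $Y'\to Y$ in the same way, and we apply Theorem \ref{WF}.

For $i\leq i_0$ the divisor $K_{V_i/X}$ is effective and supported on $V_i\setminus U$. Lemma \ref{blowup} shows that $\St(V_i,K_{V_i/X})$ does not depend on $i\leq i_0$. Hence $\St(V_{i_0},K_{V_{i_0}/X})=[X]$, and similarly $\St(V_{i_0},K_{V_{i_0}/Y})=[Y]$.

The equality $K_{V/X}=K_{V/Y}$ holds on every common resolution $V$ as soon as it holds on one. Indeed, the difference of the two divisors is compatible with pullback to a resolution dominating both. We deduce that $[X]=[Y]$ in $\mathscr R$, which is the assertion.
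\end{proof}

\section{Proof of the main theorem}\label{last}

\subsection{The zeta function as a Witt vector}
We need two properties of symmetric powers of quasi-projective varieties (cf. \cite[Chapter 7]{CLNS}). First, $X\mapsto\sum_{n\geq0}[\Sym^nX]t^n$ extends to a homomorphism from the additive group of $K_0(\Var_k)$ to the multiplicative group $1+tK_0(\Var_k)[[t]]$. Second, by a lemma of Totaro (cf. \cite[Lemma 4.4]{Go}),
$$[\Sym^n(X\times\mathbb A^1_k)]=\L^n[\Sym^nX].$$
Therefore, for every motivic measure $\mu\colon K_0(\Var_k)\to A$, formula (\ref{zeta}) defines an additive map $Z_\mu\colon K_0(\Var_k)\to\W(A)$ such that
\begin{align}\label{linear}
Z_\mu(\L\alpha)=\langle\mu(\L)\rangle\cdot Z_\mu(\alpha)\qquad\text{and}\qquad w_m(Z_\mu([X]))=\mu_m(X).
\end{align}
We do not need $Z_\mu$ to be multiplicative.

\begin{theorem}\label{main}
Let $X$ and $Y$ be $K$-equivalent, let $P$ be as in Proposition \ref{annihilator}, and put $N:=P(1)$. Then statements {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{Thm2} hold for every motivic measure $\mu$.
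\end{theorem}

\begin{proof}
Put $\lambda:=\mu(\L)$ and $x:=Z_\mu([X]-[Y])$. By (\ref{linear}) and Proposition \ref{annihilator},
$$P(\langle\lambda\rangle)\cdot x=Z_\mu\big(P(\L)([X]-[Y])\big)=0.$$
If $F_e(x)=0$, then (\ref{frob}) and (\ref{linear}) give, for every $n\geq1$,
$$\mu_{en}(X)-\mu_{en}(Y)=w_{en}(x)=w_n(F_e(x))=0.$$
Moreover, $x=0$ means that $Z_\mu(X,t)=Z_\mu(Y,t)$. The three statements thus follow from the corresponding statements of Theorem \ref{cancel}.
\end{proof}

\subsection{Consequences and the remaining case}
We say that $\mu$ {\it commutes with injective Adams operations} if there are injective maps $\psi^m\colon A\to A$, $m\geq1$, such that $\mu_m(V)=\psi^m(\mu([V]))$ for every quasi-projective variety $V$.

\begin{corollary}\label{consequences}
Let $X$ and $Y$ be $K$-equivalent. Then $[X]-[Y]$ is nilpotent modulo $\L^a(\L-1)^b$ for all $a,b\geq0$. Furthermore, $\mu([X])=\mu([Y])$ if $A=\mathbb F_2$, and also if $A$ is Noetherian and $\mu$ commutes with injective Adams operations.
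\end{corollary}

\begin{proof}
A prime ideal $\mathfrak p$ of $K_0(\Var_k)$ containing $\L^a(\L-1)^b$ contains $\L$ or $\L-1$. Theorem \ref{Thm2}(c), applied to the quotient by $\mathfrak p$, shows that $[X]-[Y]$ lies in $\mathfrak p$. This proves the first assertion. The same statement applies when $A=\mathbb F_2$, since $\mu(\L)$ is then $0$ or $1$. In the last case, Theorem \ref{Thm2}(a) gives $\psi^m(\mu([X]))=\psi^m(\mu([Y]))$ for some $m$, and $\psi^m$ is injective.
\end{proof}

\begin{remark}\label{limit}
The exception in Theorem \ref{Thm2}(c) is inherent in the method. Let $B:=\mathbb Z[L,\chi]/(\chi^2-1)$, and let $Z\colon B\to\W(B)$ be the additive map sending each monomial $u$ to $\langle u\rangle$. Put $y:=(1+L)(1-\chi)$. For every monomial $u$, the element $Z(uy)$ is the series
$$\frac{1-\chi(1+L)ut+Lu^2t^2}{1-(1+L)ut+Lu^2t^2},$$
which is congruent to $1$ modulo $y$. Hence $Z$ descends to an additive map $B/(y)\to\W(B/(y))$ satisfying $w_1\circ Z=\mathrm{id}$ and $Z(L\alpha)=\langle L\rangle\cdot Z(\alpha)$. The class of $1-\ch i$ in $B/(y)$ is annihilated by $\pi_2(L)$. However, its image is $2$ under the homomorphism $B/(y)\to\mathbb Q$ which sends both $L$ and $\chi$ to $-1$. An answer to Question \ref{Q} must therefore use more about $K$-equivalence, or about the Grothendieck ring, than Proposition \ref{annihilator} and (\ref{linear}).
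\end{remark}

\end{document}
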